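# The exact $L^p$-improving range of the bilinear spherical maximal function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all exponents for which the local bilinear spherical maximal operator maps $L^{p_1}\times L^{p_2}$ to $L^p$, in every dimension and including all boundary cases. The previously known necessary conditions turn out to be insufficient. For $d\ge2$ we also prove that the full maximal operator is of weak type on the open critical segment, where restricted weak type was known, and we find the optimal Lorentz exponents there.

## 1. Introduction

For functions $f,g$ on $\mathbb R^d$ let
$$\mathcal A_t(f,g)(x)=\int_{S^{2d-1}}f(x-ty)g(x-tz)\,d\sigma(y,z),$$
and put $\mathfrak M=\sup_{t>0}|\mathcal A_t|$ and $\mathfrak M_{loc}=\sup_{1\le t\le2}|\mathcal A_t|$. We study the inequality
$$\|\mathfrak M_{loc}(f,g)\|_p\lesssim\|f\|_{p_1}\|g\|_{p_2},\qquad 1\le p_1,p_2\le\infty,\quad 0<p\le\infty. \tag{1}$$

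### Previous results

Let $d\ge2$. Jeong and Lee [JL] and Borges, Foster, Ou, Pipher and Zhou [BFOPZ] showed that (1) requires
$$\frac1p\le\frac1{p_1}+\frac1{p_2}\le\min\Big\{\frac{2d-1}d,\ 1+\frac dp,\ \frac{2d}{d+1}+\frac{d-1}{(d+1)p}\Big\}. \tag{2}$$
Jeong and Lee proved (1) when
$$\frac1p\le\frac1{p_1}+\frac1{p_2}<\min\Big\{\frac{2d-1}d,\ 1+\frac dp,\ \frac1p+\frac{2(d-1)}d\Big\}.$$
The largest range I know of is stated by Bhojak, Choudhary, Shrivastava and Shuin [BCSS, Theorem 1.5]. Up to its boundary, it is the convex hull of the Jeong–Lee range and the point
$$\frac1{p_1}=\frac1{p_2}=\frac{(2d-1)^2}{2(2d^2-d+1)},\qquad \frac1p=\frac{2d-3}{2d^2-d+1}.$$
This leaves a gap in every dimension. For $d=1$, the survey [Bor, §4] asks whether (1) holds for even one triple with $1/p<1/p_1+1/p_2$.

For $d\ge2$, the full operator $\mathfrak M$ is bounded when $p_1,p_2>1$ and $1/p=1/p_1+1/p_2<(2d-1)/d$ [JL]; see [V] for $L^1$ inputs. On the critical segment the best known bound is
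$$\mathfrak M:L^{p_1,1}\times L^{p_2,1}\to L^{p,\infty},\qquad p_1,p_2>1,\quad \frac1{p_1}+\frac1{p_2}=\frac1p=\frac{2d-1}d. \tag{3}$$
It is due to [JL] for $d\ge3$ and to [BCSS, Theorem 1.1] for $d=2$.

### New results

**Theorem 1.** Let $d\ge2$. Then (1) holds if and only if (2) and the following three conditions hold.

1. $\dfrac d{p_i}+\dfrac{d+1}{p_j}\le 2d-1+\dfrac dp$ for $(i,j)=(1,2)$ and $(2,1)$.
2. If $d=2$, then $\dfrac4{p_i}+\dfrac5{p_j}\le5+\dfrac5p$ for $(i,j)=(1,2)$ and $(2,1)$.
3. $\{p_1,p_2\}\ne\{1,\frac d{d-1}\}$.

**Theorem 2.** Let $d=1$. Then (1) holds if and only if $p_1,p_2>2$, $\frac1p\le\frac1{p_1}+\frac1{p_2}$, and
$$\frac1{p_i}+\frac2{p_j}\le1+\frac1p\qquad\text{for }(i,j)=(1,2),(2,1),$$
where these last two inequalities must be strict if $p=\infty$.

**Theorem 3.** Let $d\ge2$, let $p_1,p_2,p$ be as in (3), and let $0<s_1,s_2,s\le\infty$. Then $\mathfrak M:L^{p_1,s_1}\times L^{p_2,s_2}\to L^{p,s}$ if and only if $s=\infty$ and $\frac1{s_1}+\frac1{s_2}\ge\frac1p$. In particular,
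$$\mathfrak M:L^{p_1}\times L^{p_2}\to L^{\frac d{2d-1},\infty}.$$

Conditions 1 and 2 of Theorem 1 are new obstructions. The theorem also gives, in every dimension, estimates outside the closure of the earlier ranges. Examples are $L^{7/5}\times L^{7/5}\to L^{7/2}$ for $d=2$ and $L^{5/4}\times L^{5/4}\to L^5$ for $d=3$. Theorem 2 answers the question in [Bor]. Theorem 3 is a short deduction from (3); for $d=1$ the corresponding weak type bound is false [DR].

For $d\ge3$, Theorem 1 strictly contains [BCSS, Theorem 1.5]. For $d=2$ it also corrects that statement. The triple $p_1=p_2=25/16$, $p=7$ satisfies the hypotheses given there but violates condition 2, since $144/25>40/7$. The only result we use from [BCSS] is (3), which is independent of that theorem.

**Method.** We start from the slicing formula of [JL] in the polar form used in [BF, BCSS]. As in [BCSS], we take $L^2$ norms in the radius. A Fourier transform in the squared radius turns spherical means into the Schrödinger evolution, which lets us treat all small radii at once. A pointwise interpolation lemma then reduces the main endpoint estimates to bilinear estimates for $L^2$ data. For $d\ge4$ we prove these by treating a space variable as time, as Burq, Gérard and Tzvetkov [BGT] do for products of eigenfunctions.

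## 2. Preliminaries

Put
$$\alpha_i=1-1/p_i,\qquad \alpha=\alpha_1+\alpha_2,\qquad \beta=1/p.$$
An operator is *bounded at* $(\alpha_1,\alpha_2,\beta)$ if it maps $L^{p_1}\times L^{p_2}$ to $L^p$. In these coordinates, (2) and conditions 1 and 2 read:

- (N0) $\beta\le2-\alpha$;
- (N1) $d\alpha\ge1$;
- (N2) $\alpha+d\beta\ge1$;
- (N3) $(d+1)\alpha+(d-1)\beta\ge2$;
- (N4) $d\alpha_i+(d+1)\alpha_j+d\beta\ge2$;
- (N5) $4\alpha_i+5\alpha_j+5\beta\ge4$, if $d=2$.

Let $\mathcal T$ be the set of triples at which $\mathfrak M_{loc}$ is bounded. It is symmetric in $\alpha_1,\alpha_2$. Linearizing the supremum and applying the bilinear Riesz–Thorin theorem shows that $\mathcal T\cap\{\beta\le1\}$ is convex. By monotone convergence, it suffices to prove (1) for nonnegative functions in the class $L^\infty_c$ of bounded, compactly supported Borel functions.

**Localization.** *If $(\alpha_1,\alpha_2,\beta_0)\in\mathcal T$ and $\beta_0\le\beta\le2-\alpha$, then $(\alpha_1,\alpha_2,\beta)\in\mathcal T$.*

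Indeed, for each unit cube $Q$, Hölder's inequality gives
$$\|\mathfrak M_{loc}(f,g)\|_{L^p(Q)}\lesssim\|f\|_{L^{p_1}(5Q)}\|g\|_{L^{p_2}(5Q)}.$$
We sum over a tiling, using $\ell^{p_1}\cdot\ell^{p_2}\subset\ell^p$.

**Level sets.** If $0\le f\in L^{q,s}$ with $q<\infty$, then almost everywhere
$$f\le\sum_{k\in\mathbb Z}a_k2^{-k/q}1_{F_k},\qquad |F_k|\le2^{k+1},\qquad\|a\|_{\ell^s}\approx\|f\|_{L^{q,s}}. \tag{4}$$
One takes $a_k=2^{k/q}f^*(2^k)$ and $F_k=\{f^*(2^{k+1})<f\le f^*(2^k)\}$.

**Slicing.** For $d\ge2$ let $A_rf(x)=\int_{S^{d-1}}f(x-r\omega)\,d\omega$, and define
$$Rf(x,u)=\tfrac12u^{(d-2)/2}A_{\sqrt u}f(x)\quad(u>0),\qquad Rf(x,u)=0\quad(u\le0).$$
This is the density of the push-forward of $f(y)\,dy$ under $y\mapsto|x-y|^2$. Write $(y,z)=(\omega\cos\phi,\omega'\sin\phi)$ on $S^{2d-1}$ and substitute $u=t^2\cos^2\phi$. This gives
$$\mathcal A_t(f,g)(x)=2t^{2-2d}\int_0^{t^2}Rf(x,u)\,Rg(x,t^2-u)\,du. \tag{5}$$

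## 3. Necessity in Theorem 1

Taking $f=g$ to be a sum of $n$ widely separated translates of $1_{B(0,3)}$ gives $n^\beta\lesssim n^{2-\alpha}$. This proves (N0).

Let $\delta>0$ be small. Suppose that $F,G,X\subset\mathbb R^d$ satisfy
$$|x-y|^2+|x-z|^2=v(x)+O(\delta)\qquad(x\in X,\ y\in F,\ z\in G),$$
where $v(x)\in[3/2,3]$. Polar coordinates in $\mathbb R^{2d}$ give $\int_0^\infty\mathcal A_t(1_F,1_G)(x)t^{2d-1}dt=|F||G|$. For $x\in X$, the integrand is supported in a subinterval of $[1,2]$ of length $O(\delta)$. Hence
$$\mathfrak M_{loc}(1_F,1_G)\gtrsim\delta^{-1}|F||G|\quad\text{on }X. \tag{6}$$
If $(|F|,|G|,|X|)\approx(\delta^{c_1},\delta^{c_2},\delta^{c_3})$, then (1) forces $c_1\alpha_1+c_2\alpha_2+c_3\beta\ge1$. Write $x=(x_1,x')$ and make the following choices.

**(N1).** Take $F=G=B(e_1,\delta)$ and $X=B(0,\frac1{10})$. Then $v=2|x-e_1|^2$ and $c=(d,d,0)$.

**(N2).** Take $F=G=\{||y|-1|<\delta\}$ and $X=B(0,\delta)$. Then $v=2$ and $c=(1,1,d)$.

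**(N3).** Take $F=G=\{|y_1-1|<\delta,\ |y'|<\delta^{1/2}\}$ and $X=\{|x_1|<\frac1{10},\ |x'|<\delta^{1/2}\}$. Then $v=2(1-x_1)^2$ and $c=(\frac{d+1}2,\frac{d+1}2,\frac{d-1}2)$.

These three examples recover (2). In the two new ones, one function lives close to $x$.

**(N4).** Take $F=X=B(0,\delta^{1/2})$ and $G=\{|z_1-\frac32|<\delta,\ |z'|<\delta^{1/2}\}$. Then $v=(\frac32-x_1)^2$ and $c=(\frac d2,\frac{d+1}2,\frac d2)$.

**(N5).** For $d=2$, take $F=B(0,\delta^{1/2})$ and
$$G=\{||z|-\tfrac32|<\delta,\ z_1>0,\ |z_2|<\delta^{1/4}\},\qquad X=\{|x_1|<\delta^{1/2},\ |x_2|<\delta^{3/4}\}.$$
On $G$ we have $z_1=\frac32+O(\delta^{1/2})$, so $x\cdot z=\frac32x_1+O(\delta)$. Thus $v=\frac94-3x_1$ and $c=(1,\frac54,\frac54)$.

**Condition 3.** Let $f=\sum_{j=10}^{n+9}2^{j(d-1)}1_{B(e_1,2^{-j})}$, so that $\|f\|_{d/(d-1)}\approx n^{(d-1)/d}$. Let $g$ be the $L^1$-normalized indicator of $B(e_1,\varepsilon)$, with $\varepsilon=2^{-n-20}$.

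For $|x|<\frac1{10}$, the probability density $Rg(x,\cdot)$ is supported within $3\varepsilon$ of $|x-e_1|^2$. On that interval $Rf(x,\cdot)\gtrsim n$. Formula (5) with $t^2=2|x-e_1|^2$ gives $\mathfrak M_{loc}(f,g)(x)\gtrsim n$. So (1) fails for $(p_1,p_2)=(\frac d{d-1},1)$ and every $p$. ∎

## 4. Square functions

In Sections 4 and 5, $d\ge2$. Fix $\chi\in C_c^\infty((\frac14,9))$ with $0\le\chi\le1$ and $\chi=1$ on $[\frac12,4]$. Define
$$Lf(x,\tau)=\int e^{-i\tau|x-y|^2}f(y)\,dy,\qquad L_\rho f(x,\tau)=\int e^{-i\tau|x-y|^2}\chi\Big(\frac{|x-y|^2}{\rho^2}\Big)f(y)\,dy.$$
These are the Fourier transforms in $u$ of $Rf(x,u)$ and $\chi(u/\rho^2)Rf(x,u)$. Put
$$T(f,g)=\int_{\mathbb R}|Lf||L_1g|\,d\tau,\qquad T_\rho(f,g)=\int_{\mathbb R}|L_\rho f||L_1g|\,d\tau.$$
For $1\le t\le2$, one of the numbers $u$ and $t^2-u$ in (5) lies in $[\frac12,4]$. Also $\sum_{k\ge0}\chi(4^ku)\ge1$ on $(0,4]$. So for nonnegative $f,g\in L_c^\infty$, Fourier inversion gives
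$$\mathfrak M_{loc}(f,g)\lesssim T(f,g)+T(g,f), \tag{7}$$
$$\mathfrak M_{loc}(f,g)\lesssim\sum_{\rho=2^{-k},\ k\ge0}\big(T_\rho(f,g)+T_\rho(g,f)\big). \tag{8}$$

For $\kappa>0$ let
$$S^\kappa f(x)=\Big(\int_{\mathbb R}|Lf(x,\tau)|^2|\tau|^\kappa\frac{d\tau}{|\tau|}\Big)^{1/2},$$
and define $S^\kappa_\rho$ in the same way using $L_\rho$. For a sequence $\mathbf f=(f_n)$, write $S^\kappa\mathbf f=(\sum_n(S^\kappa f_n)^2)^{1/2}$ and $\|\mathbf f\|_2^2=\sum_n\|f_n\|_2^2$. We use the same convention for the other square functions.

### Pointwise interpolation

**Lemma 4.** Let $1<q<2$ and $\theta=2(1-1/q)$. Let $f\in L_c^\infty$ with $\|f\|_q=1$. There is a sequence $\mathbf f$ in $L^\infty_c$ with $\|\mathbf f\|_2^2\le2$ such that, for all $x$ and all $\kappa,\rho>0$,
$$S^{\theta\kappa}f(x)\le C_{q,\kappa}(S^\kappa\mathbf f(x))^\theta,\qquad S_\rho^{\theta\kappa}f(x)\le C_{q,\kappa}(S_\rho^\kappa\mathbf f(x))^\theta.$$

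*Proof.* Put $\lambda=2^{q/2}$ and
$$h_n=f1_{\{2^n\le|f|<2^{n+1}\}},\qquad m_n=\|h_n\|_q^q,\qquad f_n=\lambda^{-n(1-\theta)}h_n.$$
Then $\sum m_n=1$, $\|h_n\|_1\le\lambda^{-n\theta}m_n$ and $\|f_n\|_2^2\le2m_n$.

Fix $x$ and let $H=S^\kappa\mathbf f(x)$. We may assume $0<H<\infty$. Put $w=w(\tau)=|\tau|^{\kappa/2}/H$. Since $|Lh_n|\le\|h_n\|_1$,
$$w^\theta|Lf|\le\sum_{\lambda^n>w}(w/\lambda^n)^\theta m_n+\sum_{\lambda^n\le w}(\lambda^n/w)^{1-\theta}\,w|Lf_n|.$$
Take norms in $L^2(d\tau/|\tau|)$. The left side has norm $H^{-\theta}S^{\theta\kappa}f(x)$. By Minkowski's inequality, the first sum has norm $\lesssim\sum m_n=1$. By Cauchy–Schwarz, the second sum is $\lesssim w(\sum_n|Lf_n|^2)^{1/2}$, and this function has norm $1$. The proof for $L_\rho$ is identical. ∎

By Cauchy–Schwarz, $T(f,g)\le S^kf\cdot S_1^{2-k}g$ for $0<k<2$. Suppose that
$$0<\alpha_1,\alpha_2<\tfrac12,\qquad \alpha_1\kappa_1+\alpha_2\kappa_2=1,\qquad \|f\|_{p_1}=\|g\|_{p_2}=1,$$
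with $\kappa_1,\kappa_2>0$. Lemma 4 then gives
$$T(f,g)\lesssim(S^{\kappa_1}\mathbf f)^{2\alpha_1}(S_1^{\kappa_2}\mathbf g)^{2\alpha_2},\qquad\|\mathbf f\|_2,\|\mathbf g\|_2\le\sqrt2. \tag{9}$$
The same holds for $T_\rho$ with $S^{\kappa_1}_\rho$ in place of $S^{\kappa_1}$, uniformly in $\rho$.

### Estimates for $L^2$ data

The formula for the Schrödinger kernel shows that $|Lf(x,\tau)|=(4\pi|t|)^{d/2}|e^{it\Delta}f(x)|$ with $t=-1/(4\tau)$. Hence
$$\|Lf(\cdot,\tau)\|_2=c|\tau|^{-d/2}\|f\|_2,\qquad S^\kappa f(x)^2=c_\kappa\int_{\mathbb R}|e^{it\Delta}f(x)|^2|t|^{d-\kappa-1}dt. \tag{10}$$
Let $\sigma_\mu$ be surface measure on $\{|\xi|=\mu\}$, and put
$$\mathcal E_\mu f(x)=\int\hat f(\xi)e^{ix\cdot\xi}\,d\sigma_\mu(\xi),\qquad\mathcal G_\gamma f=\Big(\int_0^\infty|\mathcal E_\mu f|^2\mu^{-\gamma}d\mu\Big)^{1/2}.$$

**Lemma 5.** For $f\in L^\infty_c$ and $0\le\gamma\le1$ we have, pointwise,
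$$S^{d-1}f\lesssim\mathcal G_1f,\qquad S_1^{d-\gamma}f\lesssim\mathcal G_\gamma f.$$

*Proof.* Replacing $f$ by $e^{\varepsilon\Delta}f$ and using Fatou's lemma, we may assume that $f$ is Schwartz. We have $e^{it\Delta}f=c\int_0^\infty e^{-it\mu^2}\mathcal E_\mu f\,d\mu$. The first bound follows from (10) and Plancherel's theorem in $t$.

For the second, fix $x$ and put $m=(d-1-\gamma)/2\ge0$. The radial function $h(y)=A_{|y|}f(x)$ has Fourier transform $|\xi|^{1-d}\mathcal E_{|\xi|}f(x)$. Moreover
$$S_1^{d-\gamma}f(x)\lesssim\|\Pi h\|_{H^m(\mathbb R)},\qquad\text{where }\ \Pi h(u)=\chi(u)u^{(d-2)/2}h(\sqrt u\,e_1).$$
The map $\Pi$ is bounded from radial $H^m(\mathbb R^d)$ to $H^m(\mathbb R)$. This is clear for integers $m\ge0$ and follows in general by interpolation.

Split $h=h_0+h_1$ into the frequencies $|\xi|\le1$ and $|\xi|>1$. Then
$$\|h_1\|_{H^m}^2\approx\int_1^\infty|\mathcal E_\mu f(x)|^2\mu^{2m+1-d}d\mu\le\mathcal G_\gamma f(x)^2.$$
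The function $h_0$ and all its derivatives are bounded by $C\int_0^1|\mathcal E_\mu f(x)|\,d\mu\lesssim\mathcal G_\gamma f(x)$. This controls $\Pi h_0$. ∎

**Sectors.** Partition $S^{d-1}$ into finitely many Borel sets $\Omega$ of diameter at most $\frac1{10}$. Define $f_\Omega$ by restricting $\hat f$ to the cone over $\Omega$. Every pair $\Omega,\Omega'$ has two properties.

- (a) For one choice of sign, $\pm\,\omega\cdot\omega'\ge-\frac15$ for all $\omega\in\Omega$ and $\omega'\in\Omega'$.
- (b) There is a unit vector $e$ with $|e\cdot\omega|\ge\frac12$ on $\Omega\cup\Omega'$.

To see this, pick $\omega_0\in\Omega$, $\omega_0'\in\Omega'$ and a sign with $\pm\omega_0\cdot\omega_0'\ge0$. Then take $e$ parallel to $\omega_0\pm\omega_0'$.

**Lemma 6.** Let $0\le\gamma\le1$, $\frac1q=\frac\gamma2$ and $\frac1r=\frac12-\frac\gamma{d-1}>0$. Let $e$ be a unit vector, and suppose that each $\hat f_n$ is supported in $\{|\xi\cdot e|\ge|\xi|/2\}$. Then
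$$\|\mathcal G_\gamma\mathbf f\|_{L^q(\mathbb Re;\,L^r(e^\perp))}\lesssim\|\mathbf f\|_2.$$

*Proof.* We use the theorem of Keel and Tao [KT]. Suppose that operators $U(s)$ are uniformly bounded on $L^2$ and that $\|U(s)U(s')^*\|_{L^1\to L^\infty}\lesssim|s-s'|^{-\nu}$, with $\nu>0$. Then $\|U(s)k\|_{L^q_sL^r}\lesssim\|k\|_2$ whenever $q\ge2$, $2\le r<\infty$ and $\frac1q+\frac\nu r=\frac\nu2$.

Take $e=e_1$ and
$$U(s)k(x')=\int_{\mathbb R^{d-1}} e^{i(x'\cdot\xi'\pm s\sqrt{1-|\xi'|^2})}\psi(\xi')k(\xi')\,d\xi',$$
where $\psi\in C_c^\infty(\{|\xi'|<1\})$ equals $1$ for $|\xi'|\le\sqrt3/2$. By Plancherel's theorem and stationary phase, the hypotheses hold with $\nu=(d-1)/2$. This bounds $\mathcal E_1$, and scaling gives
$$\|\mathcal E_\mu f_n\|_{L^qL^r}\lesssim\mu^{\gamma/2}\|\hat f_n\|_{L^2(\sigma_\mu)}.$$
Since $q,r\ge2$, Minkowski's inequality in $(\mu,n)$ finishes the proof. ∎

Apply Lemma 6 to each sector, with $\gamma=\frac{d-1}{d+1}$ and with $\gamma=0$. Together with Lemma 5, this gives the Stein–Tomas bound and a local energy bound:
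$$\|\mathcal G_{\frac{d-1}{d+1}}\mathbf f\|_{\frac{2(d+1)}{d-1}}\lesssim\|\mathbf f\|_2, \tag{11}$$
$$\|S^d_1\mathbf f\|_{L^2(Q)}\lesssim\rho^{1/2}\|\mathbf f\|_2\quad\text{for every cube $Q$ of side }\rho. \tag{12}$$
On a unit cube $Q$, the function $S_1^df$ depends only on $f1_{7Q}$. Summing (12) over unit cubes and using $S_\rho^df(x)=S_1^d[f(\rho\,\cdot)](x/\rho)$, we obtain
$$\|S^d_\rho\mathbf f\|_2\lesssim\|\mathbf f\|_2\quad\text{uniformly in }\rho. \tag{13}$$

Lemma 6 allows $\gamma=1$ only when $d\ge4$. In lower dimensions we use the following substitute.

**Lemma 7.** If $d\in\{2,3\}$, then $\|S^{(d+1)/2}f\cdot\mathcal G_0g\|_2\lesssim\|f\|_2\|g\|_2$ for $f,g\in L_c^\infty$.

*Proof.* We first show that
$$\int_{\mathbb R}\Big|\int_{S^{d-1}}k(\omega)e^{it\omega_1}d\omega\Big|^2|t|^{\frac{d-3}2}dt\lesssim\|k\|_{L^2(S^{d-1})}^2. \tag{14}$$
Write the inner integral as $\int_{-1}^1K(a)e^{ita}da$. Cauchy–Schwarz on the slices $\omega_1=a$ gives
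$$\int_{-1}^1|K(a)|^2(1-a^2)^{\frac{3-d}2}da\lesssim\|k\|_2^2.$$
For $d=3$, (14) now follows from Plancherel's theorem. For $d=2$, use the fractional Hardy inequality
$$\int|\hat K(t)|^2|t|^{-1/2}dt\lesssim\int|K(a)|^2|a-a_0|^{1/2}da.$$
Apply it to $K1_{[0,1]}$ with $a_0=1$ and to $K1_{[-1,0)}$ with $a_0=-1$. This proves (14).

As before, we may assume that $f$ is Schwartz. We express $S^{(d+1)/2}$ by (10) and reduce to a pair $f_\Omega,g_{\Omega'}$, which we again call $f,g$. Since $\mathcal G_0\bar g=\mathcal G_0g$, property (a) lets us assume that $\xi\cdot\eta\ge-\frac15|\xi||\eta|$ on the support of $\hat f(\xi)\hat g(\eta)$. There $|\xi+\eta|\ge|\eta|/2$.

The spatial Fourier transform of $e^{it\Delta}f\cdot\mathcal E_\mu g$ at $\zeta$ has modulus
$$c\,\Big|\int\hat f(\zeta-\eta)\hat g(\eta)e^{2it\zeta\cdot\eta}\,d\sigma_\mu(\eta)\Big|.$$
By (14), rotated and rescaled, the integral of its square against $|t|^{(d-3)/2}dt$ is at most
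$$C\Big(\frac\mu{|\zeta|}\Big)^{\frac{d-1}2}\int|\hat f(\zeta-\eta)|^2|\hat g(\eta)|^2d\sigma_\mu(\eta).$$
Whenever this is nonzero, $\mu/|\zeta|\le2$. Integrating in $\zeta$ and $\mu$ proves the lemma. ∎

## 5. Sufficiency in Theorem 1

Define the following points $(\alpha_1,\alpha_2,\beta)$:
$$C_1=\Big(\frac1d,0,\frac1d\Big),\qquad E_1=\Big(\frac1{d-1},0,\frac{d-2}{d(d-1)}\Big),\qquad D_1=(1,0,0),$$
$$V_1=\frac{(d-1,\,2,\,d-1)}{d^2+1}\quad(d\ge3),\qquad V_1=\Big(\frac27,\frac27,\frac27\Big)\quad(d=2).$$
Define $C_2,E_2,D_2,V_2$ by exchanging the first two coordinates. For $d=2$ we have $E_i=D_i$, and we also put $W=(\frac38,\frac38,\frac18)$.

### Step 1. The case $\alpha\ge1$

We have $\|Rf(x,\cdot)\|_{L^q[0,4]}\lesssim\|f\|_q$ for $q=1$ and $q=\infty$, hence for all $q$ in between. By (5) and Hölder's inequality, $(\alpha_1,\alpha_2,0)\in\mathcal T$ whenever $\alpha\ge1$. In particular $D_1,D_2\in\mathcal T$.

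### Step 2. The vertices $V_1$, $V_2$ and $W$

At each of these points $0<\alpha_1,\alpha_2<\frac12$. We find $\kappa_1,\kappa_2>0$ with $\alpha_1\kappa_1+\alpha_2\kappa_2=1$ and
$$\big\|(S^{\kappa_1}\mathbf f)^{2\alpha_1}(S_1^{\kappa_2}\mathbf g)^{2\alpha_2}\big\|_{1/\beta}\lesssim1\qquad\text{whenever }\|\mathbf f\|_2,\|\mathbf g\|_2\le\sqrt2. \tag{15}$$
By (9), $T$ is then bounded at these points. They form a symmetric set, so (7) shows that they lie in $\mathcal T$.

*The point $V_1=V_2$ for $d=2,3$.* Here $\alpha_1=\alpha_2=\beta=\frac2{3d+1}$. Take $\kappa_1=\frac{d+1}2$ and $\kappa_2=d$. Then (15) says that $\|S^{(d+1)/2}\mathbf f\cdot S_1^d\mathbf g\|_2\lesssim1$. This follows by applying Lemmas 5 and 7 to each pair $f_n,g_m$ and summing the squares.

*The points $V_1,V_2$ for $d\ge4$.* Put $\gamma=(\beta-\alpha_1)/\alpha_2$. This equals $0$ at $V_1$ and $\frac{d-3}{d-1}$ at $V_2$. Take $\kappa_1=d-1$ and $\kappa_2=d-\gamma$, so that $\alpha_1\kappa_1+\alpha_2\kappa_2=d\alpha-\beta=1$.

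By Lemma 5, it suffices to bound $(\mathcal G_1\mathbf f_\Omega)^{2\alpha_1}(\mathcal G_\gamma\mathbf g_{\Omega'})^{2\alpha_2}$ for each pair of sectors. Choose $e$ as in (b). Let $(q_1,r_1)$ and $(q_2,r_2)$ be the exponents of Lemma 6 for the parameters $1$ and $\gamma$. Then
$$\frac{2\alpha_1}{q_1}+\frac{2\alpha_2}{q_2}=\alpha_1+\gamma\alpha_2=\beta,\qquad\frac{2\alpha_1}{r_1}+\frac{2\alpha_2}{r_2}=\alpha-\frac{2\beta}{d-1}=\beta.$$
So (15) follows from Lemma 6 and Hölder's inequality, first on $e^\perp$ and then on $\mathbb Re$.

*The point $W$ for $d=2$.* Take $\kappa_1=1$ and $\kappa_2=\frac53$. In the plane $|Rf|^2\le\pi R(|f|^2)$, so $S^1f(x)=c\|Rf(x,\cdot)\|_2\lesssim\|f\|_2$ for every $x$. Lemma 5 and (11) give $\|S_1^{5/3}\mathbf g\|_6\lesssim1$. Since $2\alpha_2/\beta=6$, (15) follows.

### Step 3. The open segment $C_1C_2$

Here $\alpha_1,\alpha_2>0$ and $\alpha=\beta=1/d$. Let $Q$ be a cube of side $\rho$. On $Q$ we have $T_\rho(f,g)=T_\rho(f1_{7Q},g)$. Apply (9) for $T_\rho$ with $\kappa_1=\kappa_2=d$, followed by Hölder's inequality, (13) and (12). This gives
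$$\|T_\rho(f,g)\|_{L^d(Q)}\lesssim\rho^{\alpha_2}\|f\|_{L^{p_1}(7Q)}\|g\|_{p_2}.$$
Since $p_1<\frac d{d-1}\le d$, we can sum in $\ell^d$ over a tiling. Thus $T_\rho$ has norm $O(\rho^{\alpha_2})$. The terms $T_\rho(g,f)$ likewise contribute $O(\rho^{\alpha_1})$, so the sum in (8) converges.

### Step 4. The open segments $C_iV_i$

For $j\in\mathbb Z$, let $T^j$ be the part of $T$ where $2^j\le|\tau|<2^{j+1}$. It is the $L^1_\tau$ norm of a bilinear map, so Riesz–Thorin interpolation applies to it.

At $(0,0,0)$ its norm is trivially $O(2^j)$. At $(\frac12,0,\frac12)$ and $(0,\frac12,\frac12)$ its norm is $O(2^{j(1-d/2)})$, by (10) and (13) respectively. Hence its norm at $C_1$ and $C_2$ is $O(1)$.

Next, Cauchy–Schwarz gives
$$T^j(f,g)\lesssim2^{j(1-(k_1+k_2)/2)}S^{k_1}f\cdot S_1^{k_2}g\qquad(k_1,k_2>0).$$
Estimate (15) is unchanged when $(\alpha_1,\alpha_2,\beta)$ is multiplied by a positive constant and $\kappa_1,\kappa_2$ are kept fixed. So Lemma 4 shows that $T^j$ has norm $O(2^{\mp j\varepsilon})$ at $(1\pm\varepsilon)V_i$, for small $\varepsilon>0$.

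Let $Z=(1-\vartheta)C_i+\vartheta V_i$ with $0<\vartheta<1$. By interpolation, $T^j$ has norm $O(2^{\mp j\vartheta\varepsilon})$ at $Z\pm\vartheta\varepsilon V_i$. Denote the corresponding exponents by $p_1^\pm,p_2^\pm,p^\pm$.

We now use Bourgain's summation argument [B1]. Put $M_\pm=|F|^{1/p_1^\pm}|G|^{1/p_2^\pm}$. Splitting $\sum_jT^j$ at $j=J$ gives
$$|\{T(1_F,1_G)>\lambda\}|\lesssim(2^{J\vartheta\varepsilon}M_-/\lambda)^{p^-}+(2^{-J\vartheta\varepsilon}M_+/\lambda)^{p^+}.$$
Choose $J\in\mathbb Z$ so that the two terms are comparable. This yields restricted weak type at $Z$. By (7), $\mathfrak M_{loc}$ is of restricted weak type on both open segments.

To reach strong type, we use the argument behind the Lions–Peetre bilinear interpolation theorem. Let $\eta$ be a small nonzero multiple of $V_i-C_i$. All three coordinates of $\eta$ are nonzero. Decompose nonnegative $f\in L^{p_1}$, $g\in L^{p_2}$ and $h\in L^{p'}$ as in (4), with coefficients $a,b,c$. Restricted weak type at $Z\pm\eta$ gives
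$$\int\mathfrak M_{loc}(f,g)\,h\lesssim\sum_{k,l,m}a_kb_lc_m2^{-|\eta_1k+\eta_2l+\eta_3m|}.$$
The kernel is summable in each index, uniformly in the other two. So this form is bounded on $\ell^1\times\ell^1\times\ell^\infty$ and its permutations. By interpolation and the nesting of sequence spaces, it is bounded on $\ell^{p_1}\times\ell^{p_2}\times\ell^{p'}$ whenever $\frac1{p_1}+\frac1{p_2}+\frac1{p'}\ge2$.

This condition is $\alpha+\beta\le1$. It holds at $C_i$ and at $V_i$, hence at $Z$. Thus $Z\in\mathcal T$.

### Step 5. The segments $(C_i,E_i]$

By (5), $\mathfrak M_{loc}(f,g)\lesssim\|g\|_1Nf$, where
$$Nf(x)=\operatorname*{ess\,sup}_{r>0}r^{d-2}|A_rf(x)|.$$
It therefore suffices to prove
$$\|Nf\|_p\lesssim\|f\|_{p_1}\qquad\text{for }\ \frac1d<\alpha_1\le\frac1{d-1},\quad\frac1p=\frac2d-\alpha_1. \tag{16}$$
For $d=2$ this is Bourgain's theorem [B2] that the circular maximal operator is bounded on $L^p$ for $p>2$. For $d\ge3$, $N$ is a fractional spherical maximal operator; see [BCS] for its history. We give a proof because we need strong type at the boundary point $\alpha_1=\frac1{d-1}$. By mollification we may assume that $f$ is Schwartz.

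Let $P_j$, $j\in\mathbb Z$, be radial Littlewood–Paley operators with $\sum P_j^2=I$. Call $(a,b,\nu)$ *good* if $f\mapsto\sup_{r>0}(1+r)^\nu|A_rP_0f|$ maps $L^{1/(1-a)}$ to $L^{1/b}$. By linearization and Stein's interpolation theorem, the good triples form a convex set. The following triples are good.

- $(0,0,d-1)$ and $(1,0,0)$. The kernel of $A_rP_0$ is $O((1+r)^{1-d})$ in $L^\infty$ and $O(1)$ in $L^1$.
- $(\frac12,\frac{d-1}{2(d+1)},\frac{d-1}2)$. The Fourier decay of spherical measure gives $|A_rP_0f|\lesssim(1+r)^{-(d-1)/2}\int_{\mu\approx1}|\mathcal E_\mu f|\,d\mu$, and (11) applies.
- $(\frac12,\frac12,\nu)$ for $\nu<\frac{d-2}2$. Use $\sup_r|\phi|^2\lesssim\int_0^\infty(|\phi|^2+|\phi'|^2)\,dr$, Plancherel's theorem, and $\int_0^\infty(1+r)^{2\nu-d+1}dr<\infty$.

By convexity, $(a,b,d-2)$ is good when $(a,b)$ is any of
$$(a,0)\ \text{ with }a\le\tfrac1{d-1},\qquad(a,a)\ \text{ with }a<\tfrac1d,\qquad\big(\tfrac1{d-1},\tfrac1{d+1}\big).$$
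Note that $\frac1{d-1}+\frac1{d+1}>\frac2d$. So, for the exponents in (16), convexity shows that $NP_0:L^{p_1}\to L^q$ for $q=\infty$ and for some $q<p$. For these two values of $q$, scaling gives
$$\|NP_jf\|_q\lesssim2^{js}\|f\|_{p_1},\qquad s=d(1/p-1/q).$$
Thus the sublinear map $(f_j)\mapsto\sum_jNP_jf_j$ sends $\ell^1_s(L^{p_1})$ to $L^q$, where the subscript denotes the weight $2^{js}$.

For $s_0\ne s_1$ one has $(\ell^1_{s_0}(Y),\ell^1_{s_1}(Y))_{\theta,p}=\ell^p_{(1-\theta)s_0+\theta s_1}(Y)$ [BL, Theorem 5.6.1]. Real interpolation therefore shows that the map sends $\ell^p(L^{p_1})$ to $L^p$. Taking $f_j=P_jf$, we get
$$\|Nf\|_p\lesssim\Big(\sum_j\|P_jf\|_{p_1}^p\Big)^{1/p}\lesssim\|f\|_{p_1}.$$
The last step follows from the Littlewood–Paley and Minkowski inequalities, since $1<p_1\le2\le p$. This proves (16).

### Step 6. Conclusion

Consider the following convex polygons. Substituting their vertices shows that each lies in a plane where the indicated condition is an equality.

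| Condition | $d\ge3$ | $d=2$ |
|---|---|---|
| (N2) | $D_1E_1V_1V_2E_2D_2$ | $D_1WD_2$ |
| (N3) | $C_1V_1V_2C_2$ | $C_1V_1C_2$ |
| (N4) | $C_iE_iV_i$, $i=1,2$ | $C_iD_iV_i$, $i=1,2$ |
| (N5) | none | $D_iV_iW$, $i=1,2$ |

By Steps 1–5, $\mathcal T$ contains every vertex other than $C_1,C_2$, and every open side ending at $C_1$ or $C_2$. By convexity, $\mathcal T$ contains all these polygons with $C_1,C_2$ removed.

The value of $\alpha$ increases strictly along $C_i,V_i,E_i,D_i$ when $d\ge3$, and along $C_i,V_i,W,D_i$ when $d=2$. So the projections of the polygons tile the trapezoid $\{\alpha_1,\alpha_2\ge0,\ \frac1d\le\alpha\le1\}$.

Now let $(\alpha_1,\alpha_2,\beta)$ satisfy the conditions of Theorem 1. If $\alpha\ge1$, use Step 1 and localization. Otherwise, by (N1), one of the polygons contains a point $(\alpha_1,\alpha_2,\beta_0)$. By condition 3 this point is neither $C_1$ nor $C_2$, so it lies in $\mathcal T$. The condition attached to that polygon gives $\beta\ge\beta_0$. Localization and (N0) finish the proof. ∎

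## 6. Proof of Theorem 2

**Necessity.** The arguments for (N0) and (N4) also apply when $d=1$, and they give the non-strict inequalities.

To see that $p_2>2$, take $f=1_{[-5,5]}$ and $g=\sum_{j=1}^n2^{j/p_2}1_{[0,2^{-j}]}$, where $p_2\le2$. For $x\in[1,2]$, the choice $t=x$ gives
$$\mathfrak M_{loc}(f,g)(x)\gtrsim\sum_{j=1}^n2^{j(1/p_2-1/2)}.$$
Since $\|g\|_{p_2}\approx n^{1/p_2}$, this contradicts (1). By symmetry $p_1>2$.

Suppose next that $p=\infty$, $p_1,p_2>2$ and $\frac1{p_1}+\frac2{p_2}=1$. Then $p_1,p_2<\infty$. Take
$$f=\sum_{j=1}^n2^{j/p_1}1_{\{|y|\le2^{-j}\}},\qquad g=\sum_{j=1}^n4^{j/p_2}1_{\{|z-1|\le4^{-j}\}}.$$
Let $|x|\le4^{-n-1}$ and $t=1$. For each $1\le j\le n$, the part of the circle where $2^{-j-2}<|y|\le2^{-j-1}$ contributes $\gtrsim1$. So (1) would give $n\lesssim n^{1/p_1+1/p_2}$, which is false.

**Sufficiency.** For $f,g\ge0$ we have $\mathfrak M_{loc}(f,g)\lesssim K(f,g)+K(g,f)$, where
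$$K(f,g)(x)=\sup_{1\le t\le2}\sum_\pm\int_{|y|\le t/\sqrt2}f(x-y)\,g\big(x\pm\sqrt{t^2-y^2}\big)\,dy.$$
By symmetry it suffices to bound $K$, to which localization also applies. Normalize $\|f\|_{p_1}=\|g\|_{p_2}=1$. Put $r=p_2'<p_1$ and $\varepsilon=1-2/p_2>0$.

Where $|y|\approx\rho$, the map $y\mapsto\sqrt{t^2-y^2}$ has derivative of size $\rho$. Hölder's inequality on each such dyadic region gives
$$K(f,g)(x)\lesssim\sum_{\rho\le2}\rho^\varepsilon\Big(\frac1\rho\int_{|y|\le\rho}f(x-y)^r\,dy\Big)^{1/r}\lesssim\sum_{\rho\le2}\rho^\varepsilon\min\{M_rf(x),\rho^{-1/p_1}\}.$$
Here $\rho$ is dyadic and $M_rf=(M(f^r))^{1/r}$, with $M$ the Hardy–Littlewood maximal operator. Thus $\|M_rf\|_{p_1}\lesssim1$. There are three cases.

- If $1/p_1<\varepsilon$, the sum is bounded, and localization applies.
- If $p\le p_1$, we use $K(f,g)\lesssim M_rf$ and localization.
- Otherwise the hypotheses give $p_1<p<\infty$ and $\frac1{p_1}-\frac1p\le\varepsilon$. Replace $\varepsilon$ by $\frac1{p_1}-\frac1p$ and split the sum where the two entries of the minimum agree. This gives $K(f,g)\lesssim(M_rf)^{p_1/p}$, whose $L^p$ norm is $O(1)$. ∎

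## 7. Proof of Theorem 3

**Sufficiency.** Decompose $f,g\ge0$ as in (4), with coefficients $a_k,b_l$ and sets $F_k,G_l$. Apply (3) at the two points $(\frac1{p_1}\pm\varepsilon,\frac1{p_2}\mp\varepsilon)$, for small $\varepsilon>0$. They have the same target space, so
$$\|\mathfrak M(1_{F_k},1_{G_l})\|_{p,\infty}\lesssim2^{k/p_1+l/p_2}\,2^{-\varepsilon|k-l|}.$$
Since $p<1$, the Stein–Taibleson–Weiss inequality $\|\sum h_n\|_{p,\infty}^p\lesssim\sum\|h_n\|_{p,\infty}^p$ holds [STW]. Therefore
$$\|\mathfrak M(f,g)\|_{p,\infty}^p\lesssim\sum_{m\in\mathbb Z}2^{-\varepsilon p|m|}\sum_k(a_kb_{k+m})^p\lesssim\|a\|_{\ell^{s_1}}^p\|b\|_{\ell^{s_2}}^p,$$
provided $\frac1{s_1}+\frac1{s_2}\ge\frac1p$.

**Necessity.** Put $\delta_j=2^{-j-10}$ and $x_j=10je_1$, and let
$$f_i=\sum_{j=1}^n\delta_j^{-d/p_i}1_{B(x_j+e_1,\delta_j)}\qquad(i=1,2).$$
Then $\|f_i\|_{p_i,s_i}\approx n^{1/s_i}$. By (6) and the example for (N1),
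$$\mathfrak M(f_1,f_2)\gtrsim\delta_j^{-d/p+2d-1}=1$$
on each of the $n$ disjoint balls $B(x_j,\frac1{10})$. Hence $n^{1/p}\lesssim n^{1/s_1+1/s_2}$, which gives the condition on $s_1,s_2$.

Finally, let $B$ be the unit ball. Translating, rotating and dilating the example for (N1) gives $\mathfrak M(1_B,1_B)(x)\gtrsim|x|^{1-2d}=|x|^{-d/p}$ for large $|x|$. This forces $s=\infty$. ∎
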